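# When does a homology theory have a flat replacement?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schäppi proved that a multiplicative homology theory has a flat replacement if its coefficient ring $B$ is connected and contains $\frac12$. We give a necessary and sufficient condition, with no hypothesis on $B$. A replacement, if it exists, can be chosen with projective cooperations and represented by a commutative ring object, rather than a ring up to phantom maps. All theories with coefficient ring $B$ have flat replacements if and only if $2\in 4B$. The general existence question has a negative answer even for spectra: the versal $E_\infty$-ring of characteristic $4$ has no flat replacement.

## 1. Introduction

### Setting

We use the setting of [S, §4.2]. Fix an abelian group $G$ and a parity homomorphism $\varepsilon\colon G\to\{\pm1\}$. Graded rings are $G$-graded and commutative with Koszul signs. An odd element $\theta$ satisfies $2\theta^2=0$, but possibly $\theta^2\neq0$.

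Let $\mathcal T$ be a closed tensor triangulated category with a symmetric monoidal family of invertible objects $L_g$, $g\in G$. Assume that $L:=L_\ell\cong\mathbb 1[1]$ for some $\ell$, so the symmetry of $L\otimes L$ is $-1$. A *homology theory* is a symmetric lax monoidal homological functor $F\colon\mathcal T\to\mathrm{Ab}$. Put $HX=\bigoplus_gF(L_{-g}\otimes X)$ and $B=H\mathbb 1$.

Let $\mathcal B$ be the thick subcategory generated by the $L_g$. Let $\mathcal A\subset\mathcal B$ consist of the $X$ for which $HX$ is finitely generated projective over $B$. Let $\mathcal C$ be the category of additive sheaves on $\mathcal A$ for the topology of $H$-epimorphisms, and let $\nu X$ be the sheafification of $\mathcal T(-,X)$.

A *tensor functor* is a cocontinuous symmetric strong monoidal functor. It is *graded* if it is compatible with the $L_g$. If $W\colon\mathcal C\to\mathrm{Mod}_{B'}$ is an exact faithful graded tensor functor, the degree zero part of $W\nu$ is a flat homology theory with the same category of sheaves [S, Thm. 2.3.5]. It is called a *flat replacement* of $F$.

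### Previous results

For Adams-type ring spectra, $\mathcal C$ is a category of comodules [P]. Pstrągowski observed that $MU$ is a flat replacement of $H\mathbb Z$ and asked for a general existence theorem (see [S, §1]). The best general result I know is the following.

> **Theorem** (Schäppi [S, Thm. 4.3.8, Cor. 2.3.13]). If $2$ is a unit in $B$ and $B$ has no nontrivial idempotents, then $F$ has a flat replacement. If Brown representability holds for homology theories, the replacement is represented by a commutative ring up to phantom maps.

I know of no earlier example of a theory without a flat replacement.

### New results

For $X\in\mathcal A$, let $\sigma$ be the symmetry of $U=X\otimes X$ and put $d=1-\sigma$. Consider the following condition.

**(Q)** For each $X\in\mathcal A$ there are an $H$-epimorphism $p\colon P\to\mathbb 1$ in $\mathcal A$ and morphisms $g,h\colon P\otimes U\to U$ such that
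$$p\otimes d=d\,g\,(1\otimes d)+2h .$$

This is a flatness condition on symmetric squares modulo $2$, analogous to Frobenius exactness in [C].

**Theorem A.** *For any homology theory $F$, the following are equivalent.*

1. *$F$ has a flat replacement.*
2. *Condition (Q) holds.*
3. *There is a faithfully flat commutative algebra $A$ in $\mathcal C$ whose category of modules is $\mathrm{Mod}_{B'}$ for a graded ring $B'$, and such that $A\otimes A$ corresponds to a projective $B'$-module $\Gamma$.*

In case (3), descent identifies $\mathcal C$ with the comodules over a Hopf algebroid $(B',\Gamma)$, as in [S, Rem. 4.2.9].

**Theorem B.** *Suppose that $\mathcal T$ has coproducts and compact unit, and that (Q) holds. On the localizing subcategory generated by the $L_g$, the replacement in A(3) is represented by a commutative ring object $E'$. Moreover $E'_*E'\cong\Gamma$ is projective over $E'_*$, and every map from an object of $\mathcal B$ to $E'$ factors through an object of $\mathcal A$.*

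No Brown representability hypothesis is needed. For spectra, $E'$ is a homotopy commutative ring spectrum of Adams type.

The next theorem is the optimal form of Schäppi's theorem in terms of $B$ alone. Note that $2\in4B$ exactly when $B=B_1\times B_2$, with $2$ invertible in $B_1$ and zero in $B_2$.

**Theorem C.** *If $2\in4B$, every homology theory with coefficient ring $B$ has a flat replacement. If $2\notin4B$ and $\varepsilon$ is nontrivial, some homology theory with coefficient ring $B$, on some $\mathcal T$, has none.*

**Theorem D.** *The versal $E_\infty$-ring spectrum $\mathbb S/\!/4$ of characteristic $4$ has no flat replacement. Neither does $\tau_{\le2}(\mathbb S/\!/4)$.*

The difficulty in Theorem A is that $\mathrm{Sym}^2L=L^{\otimes2}/2$ need not be flat. The symmetric algebras used in [D] and [S] therefore fail to be flat. We use them only to obtain faithful functors (§3), and then apply the following theorem (§4).

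**Theorem E.** *Let $\mathcal C$ be any graded Grothendieck tensor category in which some $L_\ell$ has symmetry $-1$. If the graded tensor functors from $\mathcal C$ to categories of graded modules are jointly faithful, then A(3) holds for $\mathcal C$.*

## 2. Preliminaries

A *Grothendieck tensor category* is a locally finitely presentable, closed symmetric monoidal abelian category with finitely presentable unit, generated by dualizable objects. It is *graded* if it comes with a family $L_g$ as above. Write $M^*=[M,\mathbb 1]$ and $\bar M=M/2M$. For a commutative algebra $A$, write $\mathcal C_A$ for its modules and $A_*=\bigoplus_g\mathcal C(L_g,A)$. A *free* module is a sum of objects $A\otimes L_g$.

The first two facts below are from [S, Prop. 2.2.4, Thm. 2.2.8, Lemma 4.2.1]. The third is a general property of sheafification.

* **(F1)** $\mathcal A$ contains the $L_g$ and is closed under tensor products and duals. Both $H$ and $\nu$ are strong monoidal on $\mathcal A$. If $f$ is a morphism of $\mathcal A$ and $\operatorname{coker}Hf$ is projective, the fibre of $f$ lies in $\mathcal A$.
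* **(F2)** $\mathcal C$ is a graded Grothendieck tensor category generated by $\nu\mathcal A$. There is a graded tensor functor $\omega\colon\mathcal C\to\mathrm{Mod}_B$ with $\omega\nu=H$ on $\mathcal A$. It kills no nonzero finitely generated object.
* **(F3)** A morphism between objects of $\nu\mathcal A$, or an equation between such morphisms, comes from $\mathcal A$ after precomposition with an $H$-epimorphism.

A morphism $f\colon X\to Y$ of dualizable objects is *locally regular* if $fg(1\otimes f)=p\otimes f$ for some dualizable $P$, epimorphism $p\colon P\to\mathbb 1$, and $g\colon P\otimes Y\to X$.

**Lemma 2.1.** *In a Grothendieck tensor category, the cokernel $M$ of a locally regular morphism is dualizable.*

*Proof.* Given $N'\subset N$, put $K=(Y\otimes N')\cap f(X\otimes N)$. Then
$$K=(p\otimes1)(P\otimes K)=fg(P\otimes K)\subset f(X\otimes N').$$
So $M\otimes N'\to M\otimes N$ is monic, and $M$ is flat. Tensoring $0\to M^*\to Y^\vee\to X^\vee$ with $M$ now gives $M^*\otimes M\cong[M,M]$. ∎

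The next lemma includes a short proof of [S, Thm. 4.1.1, Lemma 4.2.2].

**Lemma 2.2.** *Let $f\colon X\to Y$ be a morphism of $\mathcal A$.*

1. *If $\operatorname{coker}Hf$ is projective, then $fg(1\otimes f)=p\otimes f$ for some $g$ and some $H$-epimorphism $p\colon P\to\mathbb 1$ in $\mathcal A$.*
2. *A finitely presentable $M\in\mathcal C$ with $\omega M$ projective is dualizable.*
3. *If $Hf=0$, then $\nu f=0$.*

*Proof.* (1) The map $Hf$ is the sum of an isomorphism and a zero map. The same then holds for $H\theta$, where $\theta\colon[Y,X]\to[X,Y]$ is $g\mapsto fgf$, and the image of $H\theta$ contains $Hf$. So the fibre $P$ of $(\theta,-f)\colon[Y,X]\oplus\mathbb 1\to[X,Y]$ lies in $\mathcal A$. By exactness, $P\to\mathbb 1$ is an $H$-epimorphism.

(2) By (F3), $M$ is the cokernel of some $\nu f$. Apply (1) and Lemma 2.1.

(3) The fibre of $f$ lies in $\mathcal A$ and covers $X$. ∎

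Let $c_r=\sum\operatorname{sgn}(\tau)\tau\rho$ be the Young symmetrizer of the staircase $\{(i,j):i,j\geq1,\ i+j\le r+1\}$. Here $\tau$ runs over column permutations and $\rho$ over row permutations. It acts on $X^{\otimes m}$, where $m=r(r+1)/2$. For dualizable $X$, let $I_r(X)\subset\mathbb 1$ be the image of the adjoint map $X^{\otimes m}\otimes(X^\vee)^{\otimes m}\to\mathbb 1$.

The following lemma adapts Coulembier's argument for rectangles [S, Prop. 3.3.6]. Rank always means total rank.

**Lemma 2.3.** *If $X=Y_1\oplus\dots\oplus Y_r$, the identity of $\bigotimes_{(i,j)}Y_{i+j-1}$ factors through $c_r$. If $X$ is finite free, then $I_r(X)$ is the unit ideal when $\operatorname{rank}X\ge r$, and zero otherwise.*

*Proof.* Compose $c_r$ with the inclusion and projection of the indicated summand. Only permutations $\tau\rho$ preserving each antidiagonal contribute. Such a permutation sends the boxes of a row to distinct columns, and sends $(1,j)$ to a column $\le j$. It therefore fixes the first row, and inductively every row. So $\tau=\rho=1$, which proves the first claim and the case of rank at least $r$.

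Vanishing on a free module of rank $a|b$ can be checked over $\mathbb Z$, hence over $\mathbb Q$. There it holds when the diagram contains $(a+1,b+1)$ [D, Cor. 1.9], that is, when $a+b<r$. ∎

**Lemma 2.4.** *Let $A$ be a commutative algebra in a graded Grothendieck tensor category $\mathcal C$. Suppose every epimorphism from a dualizable object to $\mathbb 1$ splits over $A$, and $A\otimes X$ is a quotient of a free module for all $X$ in a generating family. Then $\mathcal C_A\simeq\mathrm{Mod}_{A_*}$ as graded tensor categories.*

*Proof.* Given an epimorphism of modules $N\to A$, some epimorphism $P\to\mathbb 1$ with $P$ dualizable lifts to $P\to N$. So $N\to A$ splits. Thus the $A\otimes L_g$ are finitely presentable projective generators, and Morita theory applies. ∎

Finally, we record an observation that is clear for free modules and passes to retracts.

**(F4)** If $V$ is a finitely generated projective graded module, then $(V\otimes V,\sigma)$ is a retract of a finite sum of shifts of the trivial, sign and regular representations of $\Sigma_2$.

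## 3. Condition (Q) gives faithful functors

In this section we assume (Q), and write $X$ for $\nu X$.

Let $x$ be a homomorphism from the underlying ring of $B$ to an algebraically closed field $\kappa$. Put $M_x=\kappa\otimes_B\omega M$. If $\operatorname{char}\kappa\ne2$, this is a tensor functor to super vector spaces. If $\operatorname{char}\kappa=2$, it is a tensor functor to ordinary vector spaces, and all vectors count as even. Every nonzero graded quotient of $B$ admits such an $x$. Hence, by (F2):

$(\ast)$ If $I\subset\mathbb 1$ and $(\mathbb 1/I)_x=0$ for all $x$, then $I=\mathbb 1$.

Call an even vector $v\in X_x$ *good* if for every $n$ there is a $\Sigma_n$-invariant morphism $f\colon Z\to X^{\otimes n}$, with $Z$ dualizable, such that $v^{\otimes n}\in\operatorname{im}f_x$. It suffices that $f$ be invariant under a subgroup whose index is invertible in $\kappa$, since we can sum over cosets. Sylow subgroups are used similarly in [C].

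**Lemma 3.1.** *For $X\in\mathcal A$, the vector space $X_x$ is spanned by the good vectors of $X_x$ together with those of $(X\otimes L)_x\cong X_x$.*

*Proof.* Suppose first that $\operatorname{char}\kappa\neq2$. Let $\Pi\subset\Sigma_n$ be a Sylow subgroup for that characteristic (trivial in characteristic zero). For a free module $V$, the group $\Pi$ permutes the monomial basis of $V^{\otimes n}$ up to sign. Stabilizers have odd order and so act trivially. Hence $(V^{\otimes n})_\Pi$ is free. By Lemma 2.2(2), $((X^\vee)^{\otimes n})_\Pi$ is dualizable. Its dual $Z$ has $Z_x=(X_x^{\otimes n})^\Pi$. So every even vector is good, which suffices because $L_x$ is odd.

Now let $\operatorname{char}\kappa=2$. Let $X^\pm$ be the set of $v\in X_x$ such that $v\otimes v\in\operatorname{im}f_x$ for some morphism $f\colon Z\to X\otimes X$ in $\mathcal C$, with $Z\in\mathcal A$ and $\sigma f=\pm f$. For each sign, the union of these images is a subspace of the symmetric tensors containing $\operatorname{im}(1+\sigma)$. The map $v\mapsto v\otimes v$ is a semilinear bijection from $X_x$ to the symmetric tensors modulo $\operatorname{im}(1+\sigma)$. So $X^\pm$ are subspaces.

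*Step 1: $X^++X^-=X_x$.* Take $p,g,h$ as in (Q), and put $d'=1+\sigma$. Define
$$u=p\otimes1-g(1\otimes d)\colon P\otimes U\to U,$$
$$h'=p\otimes h-g(1\otimes d'h)\colon P\otimes P\otimes U\to U .$$
Then $du=2h$. Hence $2d'h=0$ and $2h'=d(p\otimes u)$.

We claim that $d'h'=0$ in $\mathcal C$. By Lemma 2.2(3) we may check this after applying $H$. We have $d'h'=\Theta(1\otimes h)$, where $\Theta=p\otimes d'-d'g(1\otimes d')$. The map $\Theta$ factors through $1\otimes d'$, and it is divisible by $2$ by (Q). It is therefore enough to prove:

> If $z\in HU$ and $2z\in\operatorname{im}d$, then $d'z=d'z'$ for some $z'$ with $2z'=0$.

By (F4) there are three cases. For the trivial representation take $z'=z$. For the sign representation take $z'=0$. For the regular representation and $z=(a,b)$, take $z'=(a+b,0)$. This proves the claim.

It follows that $\sigma h'=-h'$ and $d(p\otimes u-h')=0$. The image of $(p\otimes u)_x$ contains every symmetric tensor, and $p\otimes u=(p\otimes u-h')+h'$. This proves Step 1.

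*Step 2: for $f\colon Z\to Y$ in $\mathcal C$ with $Y,Z\in\mathcal A$, we have $Y^+\cap\operatorname{im}f_x=f_x(Z^+)$.* By definition, the spaces $X^\pm$ are natural in $X$, and $X^a\otimes Y^b\subset(X\otimes Y)^{ab}$ for signs $a,b$. If $\mathbb 1^-\ne0$, then $X^+=X^-=X_x$ for all $X$. If $\mathbb 1^-=0$, then $X^+\cap X^-$ pairs to zero with both $(X^\vee)^+$ and $(X^\vee)^-$, so $X_x=X^+\oplus X^-$ for all $X$. The assertion follows in either case.

*Step 3: every $v\in X^+$ is good.* Start with $Z_0=X$ and $z_0=v$. Given $z_j\in Z_j^+$, Step 2 provides a symmetric map $Z_{j+1}\to Z_j\otimes Z_j$ and an element $z_{j+1}\in Z_{j+1}^+$ mapping to $z_j\otimes z_j$. The resulting map $Z_j\to X^{\otimes2^j}$ sends $z_j$ to $v^{\otimes2^j}$. It is invariant under the $j$-fold wreath power of $\Sigma_2$. Tensoring these maps according to the binary expansion of $n$ gives invariance under a Sylow $2$-subgroup of $\Sigma_n$.

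Finally, $L^-=L_x$, so $X^-\otimes L_x\subset(X\otimes L)^+$. ∎

**Proposition 3.2.** *The graded tensor functors from $\mathcal C$ to categories of graded modules are jointly faithful.*

*Proof.* Fix $x$. Call a functional $M_x\to\kappa$ *admissible* if, for every $M'\to M$ with $M'$ finitely presentable, its restriction to $M'_x$ factors through $f_x$ for some $f\colon M'\to Z$ with $Z$ dualizable. Functionals on dualizable objects are admissible. Admissibility is preserved by scalar multiples, tensor products, direct sums and filtered colimits. If $v\in X_x$ is good, then evaluation at $v$ is an admissible algebra map $\mathrm{Sym}(X^\vee)_x\to\kappa$.

Let $A$ be the tensor product, over all $X$ in a skeleton of $\mathcal A$, of the following algebras:

* one copy of $\mathrm{Sym}(X^\vee)$ for each good vector of $X_x$;
* $\mathbb 1/I_{r+1}(X)$, where $r=\dim X_x$.

The last algebra has fibre $\kappa$ at $x$. Its image under $\omega$ is finitely presented and locally free by Lemma 2.3, so it is dualizable by Lemma 2.2(2). We thus obtain an admissible algebra map $y\colon A_x\to\kappa$.

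Form $D$ by inverting all homogeneous $s\in A_*$ of even degree with $y(s)\ne0$. Then $D_*$ is graded local. Since $D$ is a filtered colimit of objects $A\otimes L_g$, the extension of $y$ to $D_x$ is admissible.

Apply Lemma 3.1 to $X$ and $X^\vee$, and use the tautological sections over the symmetric algebras. This gives maps $V\to D\otimes X\to V'$, with $V,V'$ free of rank $r$, which are isomorphisms at $y$. The composite is invertible by Nakayama's lemma, so $D\otimes X=X'\oplus V$. Since $c_{r+1}$ vanishes on this module, Lemma 2.3 with $Y_1=X'$ gives $X'=0$.

An epimorphism $X\to\mathbb 1$ now becomes a map from a free $D$-module which is nonzero at $y$, so it splits. By Lemma 2.4, $\mathcal C_D\simeq\mathrm{Mod}_{D_*}$.

It remains to show that the functors $D\otimes-$ are jointly faithful as $x$ varies. Suppose they all kill $f$. By precomposing with generators and transposing, we may assume that $f$ has source $\mathbb 1$. For each $x$, the unit of $D$ factors through some $t\colon\mathbb 1\to M$ with $M$ finitely presentable and $f\otimes t=0$. By admissibility there is $q\colon M\to Z$, with $Z$ dualizable and $(qt)_x\ne0$. Since $f\otimes qt=0$, the ideal $\ker f$ contains the image of $(qt)^\vee$. So $(\mathbb 1/\ker f)_x=0$ for all $x$, and $f=0$ by $(\ast)$. ∎

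## 4. Proof of Theorem E

In this section $\mathcal C$ is as in Theorem E. We construct a flat substitute for the symmetric algebra, one weight at a time. The construction resembles the algebra modifications of [HH]. A comultiplication will control which elements become nilpotent.

### 4.1 Test functors

Let $R=\bigoplus_{\varepsilon(g)=1}L_g$ and $\mathcal D=\mathcal C_R$. In $\mathcal D$ we have $L^{\otimes2}\cong\mathbb 1$, so degrees reduce to parities. A *test ring* is a local ring $(k,\mathfrak m,\kappa)$ with algebraically closed residue field, of one of two kinds:

* an ordinary commutative ring with $2=0$, with ungraded modules, where all elements count as even;
* a $\mathbb Z/2$-graded commutative local ring with $2\ne0$, with graded modules. Such a ring has no odd units.

A *test functor* is a tensor functor $\Phi\colon\mathcal D\to\mathrm{Mod}_k$, with $k$ a test ring, sending $L$ to $k$ (first kind) or to the odd line (second kind), compatibly with $L^{\otimes2}\cong\mathbb 1$. A *point*, written $M\mapsto M_x$, is a test functor with $k$ a field. Reducing a test functor modulo $\mathfrak m$, and forgetting parity in characteristic $2$, gives a point.

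Test functors are jointly faithful. To see this, extend the given functors to $R$-modules and localize at graded maximal ideals. Where $2=0$, forget the grading and localize again. Then enlarge the residue fields by flat local extensions of the even parts [EGA, $0_{\rm III}$, 10.3.1]. The same argument applies to $\mathcal D_A$ for every commutative algebra $A$.

**Lemma 4.1.** *The following hold in $\mathcal D$ and in each $\mathcal D_A$.*

1. *A morphism to a finitely generated object is epic if it is so at all points.*
2. *A finitely presentable $M$ is dualizable if $\Phi M$ is projective for all test functors $\Phi$.*
3. *Let $\phi\colon Y\to M$, $q\colon Y^\vee\to N$ and $w\colon Q\to N$ be given, with $Y$ dualizable, $M$ finitely presentable and $Q$ finitely generated. Suppose that for each test functor, the image of $(\Phi M)^*\to\Phi Y^\vee\to\Phi N$ contains that of $\Phi w$. Then there is $\iota\colon M\to Z$, with $Z$ dualizable, such that the image of $q(\iota\phi)^\vee$ contains that of $w$.*

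*Proof.* (1) Apply Nakayama's lemma to the images of the cokernel under test functors.

(2) Write $M=\operatorname{coker}f$, with $f$ a map of dualizable objects. The morphism $\mathbb 1\to\operatorname{coker}(g\mapsto fgf)$ defined by $f$ is killed by all test functors, so it is zero. Hence $f$ is locally regular.

(3) Choose a presentation $P_1\to P_0\to M$ by dualizable objects such that $\phi$ lifts to $P_0$. We get $u\colon P_0^\vee\to P_1^\vee$ with kernel $M^*$, and $v\colon P_0^\vee\to N$. The inclusion $\operatorname{im}w\subset v(\ker u)$ says exactly that
$$(0,w)\colon Q\to\operatorname{coker}\big((u,v)\colon P_0^\vee\to P_1^\vee\oplus N\big)$$
is zero. This can be checked by test functors. Since $Q$ is finitely generated, the inclusion persists when $M^*$ is replaced by a suitable dualizable $Z^\vee\to M^*$. ∎

### 4.2 A local calculation

We consider commutative algebras $S=\bigoplus_{i\ge0}S_i$ with $S_0=\mathbb 1$, and call $i$ the *weight*. We write $|s|$ for the weight of an element. A *comultiplication* is a weight-preserving counital algebra map $\Delta\colon S\to S\otimes S$. Coassociativity is not required.

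We use Borel's theorem [MM, §7]. Over a perfect field of characteristic $2$, such an algebra, if it has a comultiplication and finite-dimensional weight pieces, has the form $\kappa[y_\alpha]/(y_\alpha^{h_\alpha})$. Here the $y_\alpha$ are weight-homogeneous and $h_\alpha\in\{2,4,8,\dots,\infty\}$, where $\infty$ means that there is no relation.

Call $S$ an *$n$-stage* if it has a comultiplication, is finitely presented by generators and relations of weight $<n$, and has $S_i$ dualizable for $i<n$. Then:

$(\dagger)$ If $S'$ is generated in weights $<n$ and a graded algebra map $S'\to S$ is an isomorphism in those weights, it is an isomorphism.

Indeed, the presentation of $S$ provides an inverse.

**Lemma 4.2.** *Let $k$ be a test ring of residue characteristic $2$, let $n\ge2$ be a power of $2$, and let $S$ be an $n$-stage over $k$. There is a linear map $\rho$ from $S_n$ to a finite free module with the following property. If $z\in S_1\otimes\kappa$ has nonzero even part and $z^{n/2}\ne0$, then $\rho_\kappa(z^n)\ne0$.*

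*Proof.* Apply Borel's theorem to $S_\kappa=S\otimes\kappa$. By $(\dagger)$, $h_\alpha|y_\alpha|<n$ whenever $h_\alpha$ is finite.

If $\theta\in S$ is odd and $2|\theta|<n$, then $2\theta^2=0$ in a free module. So $\theta^2\in\operatorname{Ann}(2)S\subset\mathfrak mS$. By multilinearity of the determinant, we can choose one parity component $x_\alpha$ of each $y_\alpha$ so that the $x_\alpha$ are still a basis of the indecomposables. The preceding observation gives $x_\alpha^{h_\alpha}=0$ for finite $h_\alpha$. Counting dimensions,
$$S_\kappa=\kappa[x_\alpha]/(x_\alpha^{h_\alpha}).$$
Moreover $h_\alpha=2$ whenever $x_\alpha$ is odd and $2|x_\alpha|<n$.

Lift the $x_\alpha$ to $S$, and let $P\to S$ be the map from the free commutative algebra on them. Put $h'_\alpha=2$ for odd $x_\alpha$ and $h'_\alpha=h_\alpha$ for even $x_\alpha$. Let $N\subset P$ be the free submodule spanned by the monomials in which each $x_\alpha$ has exponent $<h'_\alpha$. For $i<n$, the map of free modules $N_i\to S_i$ is an isomorphism, since it is one modulo $\mathfrak m$. Put
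$$C=k[u_\alpha:h'_\alpha<\infty]\,/\,(2u_\alpha:x_\alpha\text{ odd}),$$
with $u_\alpha$ even of weight $h'_\alpha|x_\alpha|$. The substitution $u_\alpha\mapsto x_\alpha^{h'_\alpha}$ gives an isomorphism $C\otimes N\to P$.

For finite $h_\alpha$, there is a unique $f_\alpha\in\mathfrak mN$, of weight $h_\alpha|x_\alpha|$, such that $r_\alpha=x_\alpha^{h_\alpha}-f_\alpha$ vanishes in $S$. If $x_\alpha$ is odd, then $2f_\alpha$ vanishes in $S$, hence in $N$. So we may alter the substitution to $u_\alpha\mapsto r_\alpha$ for all finite $h_\alpha$.

The new map $C\otimes N\to P$ agrees with the old one modulo $\mathfrak m$, so it is surjective in each weight. It is then bijective, because a surjective endomorphism of a finitely presented $k$-module is injective. (Descend to a finitely generated subring of $k$, which is Noetherian.)

Thus $P/(r_\alpha)\cong C'\otimes N$, where $C'$ retains only the $u_\alpha$ with $x_\alpha$ odd and $2|x_\alpha|\ge n$. By $(\dagger)$ this algebra is $S$. In particular,
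$$S_n=N_n\oplus\bigoplus_{x_\alpha\text{ odd},\ 2|x_\alpha|=n}(k/2)\,x_\alpha^2 .$$

Let $\rho$ be the projection to $N_n$. If $z=\sum a_\alpha x_\alpha$, then $\rho_\kappa(z^n)$ is the sum of the terms $a_\alpha^nx_\alpha^n$ with $x_\alpha$ even and $h_\alpha=\infty$. These monomials are linearly independent, so we need one such $\alpha$ with $a_\alpha\neq0$.

If $n=2$, all $h_\alpha$ are infinite, and $z$ has nonzero even part. If $n\ge4$, then $z^{n/2}\ne0$ gives $\alpha$ with $a_\alpha\ne0$ and $h_\alpha>n/2$. This forces $h_\alpha=\infty$ and $x_\alpha$ even. ∎

### 4.3 A flat substitute for the symmetric algebra

For $v\in X_x$, write $vL$ for the corresponding vector of $(X\otimes L)_x$.

**Proposition 4.3.** *For each dualizable $X\in\mathcal D$ there is a weight-graded commutative algebra $S(X)$, with dualizable weight pieces and $S(X)_1=X\oplus(X\otimes L)$, such that at every point $x$:*

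1. *$S(X)_x$ is the tensor product of a polynomial ring and an algebra generated by nilpotent elements of positive weight;*
2. *$v^2+(vL)^2$ is not nilpotent, for each nonzero homogeneous $v\in X_x$.*

*Proof.* We construct $n$-stages $S^{(n)}$, for $n\geq2$, with two properties:

* (a) every test functor with $\frac12\in k$ sends $S^{(n)}$ to the symmetric algebra of a finite free module;
* (b) at points of characteristic $2$, $(v+vL)^{2^j}\ne0$ whenever $v\ne0$ and $2^j<n$.

Start with $S^{(2)}=\mathrm{Sym}(X\oplus X\otimes L)$, with primitive generators. Given $S=S^{(n)}$, put $M=S_n$. We choose three maps from $M$ to dualizable objects.

*The first map* is the reduced comultiplication $\iota_0\colon M\to Z_0=\bigoplus_{0<i<n}S_i\otimes S_{n-i}$.

*The second map.* By (a) and Lemma 4.1(2), $M[\frac12]$ is a dualizable $\mathbb 1[\frac12]$-module. Its dual is $M^*[\frac12]$. Choose a dualizable $Z_1^\vee\to M^*$ which is epic after inverting $2$. Every test functor with $\frac12\in k$ sends the adjoint $\iota_1\colon M\to Z_1$ to a split injection.

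*The third map* $\iota_2\colon M\to Z_2$ is zero unless $n$ is a power of $2$. In that case, let $\phi\colon X^{\otimes n}\to M$ be the sum of the multiplication maps on $X^{\otimes n}$ and on $(X\otimes L)^{\otimes n}\cong X^{\otimes n}$. By Lemma 4.1(2), $\mathrm{Sym}^n\bar X$ is a dualizable $\bar{\mathbb 1}$-module. Let $Q$ be its dual, and consider the natural maps
$$q\colon(X^\vee)^{\otimes n}\to\mathrm{Sym}^n\bar X^\vee,\qquad w\colon Q\to(\bar X^\vee)^{\otimes n}\to\mathrm{Sym}^n\bar X^\vee .$$

We check the hypothesis of Lemma 4.1(3). It is vacuous if $\frac12\in k$. Otherwise choose a homogeneous basis $e_i$ of $\Phi X$, with dual basis $\xi_i$. The module $\Phi Q$ consists of the symmetric tensors modulo $2$. Such a tensor $t$ maps to $\sum_it(e_i^{\otimes n})\,\xi_i^n$, because all other multinomial coefficients are even.

By (b) and Lemma 4.2, $\rho_\kappa((v+vL)^n)\ne0$ for all nonzero $v\in\Phi X\otimes\kappa$. Since $\kappa$ is perfect, the elements $\rho\phi(e_i^{\otimes n})$ are linearly independent modulo $\mathfrak m$. So there are $\zeta_i\in(\Phi M)^*$ with $\zeta_i\phi(e_j^{\otimes n})=\delta_{ij}$. The tensor $\zeta_i\phi$ is symmetric modulo $2$, so $q$ sends it to $\xi_i^n$. This verifies the hypothesis.

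Let $\iota_2$ be the map given by Lemma 4.1(3). At a point of characteristic $2$, each $\xi\in X_x^\vee$ has $\xi^n\in\operatorname{im}w_x$. So some functional $\zeta$ on $(Z_2)_x$ satisfies $\zeta\iota_2\phi(v^{\otimes n})=\xi(v)^n$ for all $v$. Hence $\iota_2((v+vL)^n)\ne0$ for $v\ne0$.

Now let $\iota=(\iota_0,\iota_1,\iota_2)\colon M\to Z=Z_0\oplus Z_1\oplus Z_2$, and put
$$S^{(n+1)}=S^{(n)}\otimes_{\mathrm{Sym}M}\mathrm{Sym}Z,$$
with $Z$ in weight $n$. Lower weights are unchanged, and the weight $n$ piece is $Z$. The comultiplication extends, with reduced part on $Z$ the projection to $Z_0$. Property (a) persists because of $\iota_1$, and (b) because of $\iota_2$.

Let $S(X)=\operatorname{colim}S^{(n)}$. In characteristic $2$, (1) follows from Borel's theorem and (2) from (b). In other characteristics both follow from (a), since one of $v,vL$ is even and the other is odd. ∎

An algebra as in (1), or a finite tensor product of such algebras, has the following property. If $s$ is even, weight-homogeneous and not nilpotent, then some algebra map to $\kappa$ is nonzero on $s$, and $s$ is not a zero divisor. For the latter, filter by powers of the ideal of nilpotent generators. The filtration is finite in each weight, and $s$ acts on the associated graded as a nonzero polynomial acting on a free module.

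### 4.4 Covers

Call a commutative algebra $A$ in $\mathcal D$ a *cover* if it is flat and every tensor functor to a module category sends its unit map to a split injection with projective cokernel. Arbitrary tensor products of covers are covers. Covers are faithfully flat, because test functors are jointly faithful.

**Lemma 4.4.** *Let $T$ be a finite, possibly empty, tensor product of algebras $S(X)$. Let $\pi\colon P\to T_m$ with $P$ dualizable. Suppose that at each point some algebra map $T_x\to\kappa$ is nonzero on $\operatorname{im}\pi_x$. Then there is a cover $A$, which is a $T$-algebra, such that the induced map $A\otimes P\to A$ is split epic.*

*Proof.* Put $T'=T\otimes S(P^\vee)$. The coevaluation of $P$, followed by $\pi$ and the inclusions of the two summands of $S(P^\vee)_1$, gives $a\colon\mathbb 1\to T'_{m+1}$ and $b\colon L\to T'_{m+1}$. Put $s=a^2+b^2$ and $A=T'[s^{-1}]$. Both $a$ and $b$ lift along $T'\otimes P\to T'$, so $s$ does too. Hence $A\otimes P\to A$ splits.

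At a point, the given map $T_x\to\kappa$ sends $s$ to $v^2+(vL)^2$ for a nonzero even $v\in P_x^\vee$. So $s$ is not nilpotent, hence not a zero divisor, in $T'_x$. By Lemma 4.1(1), each map $s\colon T'_i\to T'_{i+2m+2}$ has epic dual. Any tensor functor to a module category therefore sends it to a split injection of projective modules. Since
$$A=\bigoplus_{i\in\mathbb Z}\operatorname{colim}_jT'_{i+j(2m+2)},$$
it follows that $A$ is a cover. ∎

*Proof of Theorem E.* Taking $T=\mathbb 1$ in Lemma 4.4 shows that each epimorphism $P\to\mathbb 1$, with $P$ dualizable, splits over a cover.

Next we show that for dualizable $X$, the object $X^\vee$ becomes a quotient of a free module over a cover. By Lemmas 2.3 and 4.1(2), $Q_j=\mathbb 1/I_j(X)$ is dualizable. It has rank $1$ where $\operatorname{rank}X<j$, and rank $0$ elsewhere. The map $\bigoplus_jQ_j^\vee\to\mathbb 1$ is epic, and finitely many summands suffice. So the rank of $X$ is bounded, say by $r$. Replacing $X$ by $X\oplus Q_1\oplus\dots\oplus Q_r$, we may assume that its rank is $r$ at every point.

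Let $T=S(X)^{\otimes r}$ and $V=(\mathbb 1\oplus L)^r$. The weight one generators define $\lambda\colon T\otimes X\to T\otimes V$. At each point, some algebra map $T_x\to\kappa$ makes $\lambda$ injective. Indeed, by Proposition 4.3(2), each successive tensor factor can be used to shrink the kernel.

Apply Lemma 4.4 to the map
$$\pi\colon X^{\otimes m}\otimes(V^\vee)^{\otimes m}\to T_m,\qquad m=r(r+1)/2,$$
adjoint to $c_r\lambda^{\otimes m}$. By Lemma 2.3, a specialization of $\pi$ to a field is nonzero exactly when that of $\lambda$ has rank $r$. We obtain a cover $A$ such that $\lambda$ is injective at every point of $\mathcal D_A$. By Lemma 4.1(1), $A\otimes V^\vee\to A\otimes X^\vee$ is epic.

Now let $A$ be the tensor product of all these covers, for a set of representatives of the epimorphisms $P\to\mathbb 1$ and of the objects $X$. It is faithfully flat in $\mathcal D$, hence in $\mathcal C$. By Lemma 2.4, $\mathcal C_A=\mathcal D_A\simeq\mathrm{Mod}_{B'}$ with $B'=A_*$.

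Let $W\colon\mathcal C\to\mathrm{Mod}_{B'}$ be base change. It induces a tensor functor $\mathcal D\to\mathrm{Mod}_{WR}$. So $\Gamma=WA$ is projective over $WR$, which is free over $B'$. ∎

## 5. Existence and representability

*Proof of Theorem A.* Proposition 3.2 and Theorem E give (2)⇒(3). Base change gives (3)⇒(1).

Assume (1), with exact faithful functor $W$. By (F4), the equation $d=dgd+2h$ is solvable on $W\nu U$: in each of the three cases $d$ is zero, is $2$, or has free cokernel. So the kernel of
$$\mathbb 1\oplus[\nu U,\nu U]^2\to[\nu U,\nu U],\qquad(t,g,h)\mapsto td-dgd-2h \tag{5.1}$$
maps onto $\mathbb 1$ after applying $W$, hence in $\mathcal C$. Choose a map from some $\nu P$ to this kernel whose composite to $\mathbb 1$ is epic. Then (F3) gives (Q). ∎

*Proof of the first half of Theorem C.* If $2=4b$, then $2b$ is an idempotent generating $2B$. So $B/2$ is projective. By (F4), the map $f=(d,2)\colon U\oplus U\to U$ has $\operatorname{coker}Hf$ projective. The first component of the equation in Lemma 2.2(1) is (Q). ∎

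The criterion also applies directly in mixed characteristic.

**Corollary 5.1.** *For every local homomorphism $R\to B$ of ordinary commutative local rings, the theory $H_*(B\otimes^{\mathbb L}_R-)$ on $D(R)$ has a flat replacement.*

*Proof.* An object of $\mathcal A$ is represented by a minimal complex $X=R\otimes X_0$, with $X_0$ a finite free graded abelian group. Its differential vanishes over $B$, since $B\otimes_RX$ is minimal and has projective homology.

Form the kernel $P_0$ of (5.1) over $\mathbb Z$, with $X_0\otimes X_0$ in place of $\nu U$. It is a direct summand of the source and maps onto $\mathbb Z$. It is stable under the action of $\operatorname{End}(X_0)$ by graded derivations. So $P=R\otimes P_0$ is a subcomplex of $R\oplus[U,U]^2$ whose differential vanishes over $B$. Its three projections give (Q). ∎

*Proof of Theorem B.* The realization step follows the idea of [BKS, Appendix A].

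Let $\mathcal S$ be the localizing subcategory. For $Y\in\mathcal S$, let $\hat Y$ be the presheaf $\mathcal T(-,Y)$ on $\mathcal B$. The functor $Y\mapsto\hat Y$ is homological and conservative, and it preserves coproducts. Call a coproduct $P$ of objects of $\mathcal B$ *projective*. Then $\hat P$ is projective and $\mathcal S(P,Y)=\operatorname{Hom}(\hat P,\hat Y)$.

The functor is also strong monoidal for Day convolution. Indeed, $\hat X$ is a filtered colimit of representables. So $\hat X\otimes\hat Y\to\widehat{X\otimes Y}$ is a map of coproduct-preserving homological functors of $Y$, and it is invertible for $Y\in\mathcal B$.

Let $F'$ be the replacement given by A(3). By the proof of [S, Thm. 2.3.5],
$$F'\cong\operatorname{colim}_i\mathcal T(\mathbb 1,E_i\otimes-)$$
for a filtered diagram $E_i$ in $\mathcal A$. The presheaf $\mathbf E=F'((-)^\vee)=\operatorname{colim}\hat E_i$ is a commutative algebra for Day convolution. Its restriction to $\mathcal A$ is the sheaf $A$. Hence $\operatorname{colim}W\nu E_i=\Gamma$.

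For $Y\in\mathcal A$ we have $\operatorname{Hom}(\hat Y,\mathbf E[j])=\operatorname{Hom}_{B'}(W\nu Y,B'[j])$. Apply this to the bar resolutions of the filtered colimits $\mathbf E^{\otimes m}$ and $\Gamma^{\otimes m}$, both of which are projective resolutions. We get
$$\operatorname{Ext}^i(\mathbf E^{\otimes m},\mathbf E[j])=\operatorname{Ext}^i_{B'}(\Gamma^{\otimes m},B'[j])=0\qquad(i>0,\ m\ge0,\ j\in\mathbb Z).\tag{5.2}$$

*Realizing $\mathbf E$.* Choose a resolution $\hat P_\bullet\to\mathbf E$ with each $P_n$ projective, and let $\Omega^n$ be its $n$-th syzygy. The cone $Y_1$ of $P_1\to P_0$ gives the case $n=1$ of an exact sequence
$$0\to\mathbf E\to\hat Y_n\to\Omega^{n+1}[n]\to0 .$$
Such a sequence splits by (5.2). A splitting determines a map $P_{n+1}[n]\to Y_n$, whose cone $Y_{n+1}$ gives the next sequence. The map $\hat Y_n\to\hat Y_{n+1}$ is the identity on $\mathbf E$ and kills the chosen complement. So $E'=\operatorname{hocolim}Y_n$ has $\hat E'\cong\mathbf E$.

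*Realizing maps.* We claim that $\mathcal S(Y,E')\to\operatorname{Hom}(\hat Y,\mathbf E)$ is bijective whenever $\operatorname{Ext}^i(\hat Y,\mathbf E[j])=0$ for all $i>0$ and all $j$. Choose triangles
$$P^n\to Y^n\to Y^{n+1}\to P^n[1],\qquad Y^0=Y,$$
with $P^n$ projective and $\hat P^n\to\hat Y^n$ epic. Each $Y^n$ has the same Ext vanishing, and $\operatorname{hocolim}Y^n=0$.

If $f_n\colon Y^n\to E'$ has $\hat f_n=0$, it extends to $f_{n+1}\colon Y^{n+1}\to E'$. By the Ext vanishing, $\hat f_{n+1}$ extends over $\hat P^n[1]$. After subtracting a map through $P^n[1]$, we may assume that $\hat f_{n+1}=0$. So any $f_0$ with $\hat f_0=0$ factors through $\operatorname{hocolim}Y^n$ and vanishes. This proves injectivity.

A map $\hat Y\to\mathbf E$ gives a map $P^0\to E'$. It vanishes on $Y^1[-1]$, by injectivity for that object, and so it extends to $Y$. This proves the claim.

By (5.2), the claim applies to every $E'^{\otimes m}$. So the unit and multiplication of $\mathbf E$ lift uniquely to $E'$ and satisfy the commutative ring axioms. The coproduct-preserving homology theories $\mathcal T(\mathbb 1,E'\otimes-)$ and $F'$ agree on $\mathcal B$, hence on $\mathcal S$. The remaining assertions follow from $\hat E'=\operatorname{colim}\hat E_i$. ∎

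## 6. Theories without flat replacements

**Lemma 6.1.** *Suppose $F$ has a flat replacement. Let $i\colon\mathbb 1\to X$ be a morphism of $\mathcal A$ with $Hi$ split injective. Then there is $g\colon X\otimes X\to Y$ in $\mathcal A$ such that $g\sigma=g$ and $H(g(i\otimes i))$ is split injective.*

*Proof.* The map $\nu i^\vee$ is epic. Choose $v\in W\nu X^\vee$ of degree zero mapping to $1$. The tensor $v\otimes v$ is symmetric. Since $W$ is exact and faithful, the kernel of $1-\sigma$ on $\nu(X^\vee\otimes X^\vee)$ maps onto $\mathbb 1$. Apply (F3) and dualize. ∎

*Proof of the second half of Theorem C.* Fix an odd $\ell\in G$. Consider finite free graded $B$-modules $V$ with $B$-linear operators $\alpha,\beta$ on $V/2$, of degrees $-\ell$ and $-2\ell$. On tensor products, let the operators act by
$$\alpha\otimes1+1\otimes\alpha,\qquad\beta\otimes1+\alpha\otimes\alpha+1\otimes\beta .$$
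These formulas define a cocommutative Hopf algebra $\mathbb F_2\langle\alpha,\beta\rangle$, so we obtain a rigid symmetric monoidal category.

Take the homotopy category of its objects equipped with a differential of degree $-\ell$ commuting with $\alpha$ and $\beta$. Let $\mathcal T$ be the Verdier quotient by the tensor ideal of objects that are contractible as differential $B$-modules. This is a rigid tensor triangulated category. Let $L_g$ be the shifts of $B$, with zero operators. Then $L_\ell=\mathbb 1[1]$, and ordinary homology is a homology theory with coefficient ring $B$.

The underlying differential module of $Y\in\mathcal A$ is perfect with projective homology, so it is homotopy equivalent to $HY$. Therefore $HY/2=H(Y/2)$ carries natural operators $\alpha,\beta$.

Let $X=Be\oplus B\xi$, with $\deg e=0$, $\deg\xi=\ell$ and zero differential. Put $\alpha\xi=e$, $\alpha e=0$ and $\beta=0$. There is a triangle $\mathbb 1\to X\to L_\ell$, so $X\in\mathcal A$.

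Suppose a flat replacement exists. Take $g$ as in Lemma 6.1 and put $z=Hg(\xi\otimes\xi)$. Symmetry gives $2z=0$, so $z\in\operatorname{Ann}(2)\,HY$. Since $\beta(\xi\otimes\xi)=e\otimes e$, we have $Hg(e\otimes e)\equiv\beta z\pmod2$. Hence
$$Hg(e\otimes e)\in(2B+\operatorname{Ann}(2))\,HY .$$
Some functional sends this element to $1$, so $2B+\operatorname{Ann}(2)=B$. Multiplying by $2$ gives $2\in4B$. ∎

For Theorem D, let $M=\mathbb S/4$, with bottom cell $i\colon\mathbb S\to M$. We use Oka's theorem that $M$ has a unital multiplication but no commutative unital multiplication ([O, Thm. 2]; see also [BEØ, Appendix A]). We also use the standard groups $\pi_1M=\mathbb Z/2$ and $\pi_2M=(\mathbb Z/2)^2$.

**Proposition 6.2.** *Let $E$ be a connective homotopy commutative ring spectrum with $\pi_0E=\mathbb Z/4$. Suppose its unit extends to a map $M\to E$ that is injective on $\pi_1$ and $\pi_2$. Then $E$ has no flat replacement.*

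*Proof.* Suppose it has one. We have $M\in\mathcal A$, and $E_*i$ is split injective. Take $g\colon M\otimes M\to Y$ as in Lemma 6.1, and put $t=g(i\otimes i)$.

Since $E_*Y^\vee$ is projective, $H_*(Y^\vee;\mathbb Z/4)=\mathbb Z/4\otimes_{E_*}E_*Y^\vee$ is free over $\mathbb Z/4$. So the Atiyah–Hirzebruch spectral sequence for $E_*Y^\vee$ has $E^2$-term $H_*(Y^\vee;\mathbb Z/4)\otimes\pi_*E$. Its bottom row consists of permanent cycles and generates it over $\pi_*E$. Hence it collapses, and so does the spectral sequence for $\tau_{\le2}E$.

The spectral sequence for $\tau_{\le2}M$ injects into the latter at $E^2$, so it collapses too. Since $t^\vee$ is surjective on $H_0(-;\mathbb Z/4)$, there is $r\colon Y\to\tau_{\le2}M$ with $rt=i$.

The complex $M\otimes M$ has dimension $2$, so $rg$ lifts uniquely to $\mu\colon M\otimes M\to M$. Then $\mu\sigma=\mu$ and $\mu(i\otimes i)=i$. The self-map $f=\mu(i\otimes1)=\mu(1\otimes i)$ of $M$ is the identity on integral homology, so it is an equivalence. Thus $f^{-1}\mu$ is a commutative unital multiplication on $M$, contradicting Oka's theorem. ∎

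*Proof of Theorem D.* The spectrum $E=\mathbb S/\!/4$ is the free $E_\infty$-ring on the pointed spectrum $i\colon\mathbb S\to M$ (see [Ba, §4]). Its standard filtration has
$$E_{(1)}=M,\qquad E_{(n)}/E_{(n-1)}=(\mathbb S^1)^{\otimes n}_{h\Sigma_n}.$$
This quotient is $n$-connective. Its bottom cell is attached by the image of the attaching map of the top cell of $M^{\otimes n}$.

That attaching map is divisible by $4$. Indeed, the multiplication of $M$ shows that $M\otimes M\to M\otimes\mathbb S^1$ is split epic. Iterating, so is $M\otimes M^{\otimes n}\to M\otimes\mathbb S^n$. Thus the attaching map dies after smashing with $M$.

Now $E_{(2)}/M=\Sigma\mathbb{RP}^\infty$. Its $2$-cell is attached trivially, since $4\pi_1M=0$. So the $3$-skeleton of $E_{(2)}$ is $(M\vee\mathbb S^2)\cup e^3$. Hence $\pi_1E_{(2)}=\pi_1M$ and
$$\pi_2E_{(2)}=(\pi_2M\oplus\mathbb Zu)/(2u-c)\quad\text{for some }c\in\pi_2M .$$
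This group contains $\pi_2M$ and is killed by $4$. So the bottom cell of $E_{(3)}/E_{(2)}$ is also attached trivially.

All further cells have dimension at least $4$. Hence $M\to E$ is injective on $\pi_1$ and $\pi_2$, and Proposition 6.2 applies to both $E$ and $\tau_{\le2}E$. ∎
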